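# Exact solution of nearest-neighbour clustering in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the continuous-time form of the Mohayaee–Pietronero model of gravitational clustering, in which particles on a line pursue their nearest neighbours and merge on contact. For independent initial gaps with any continuous distribution of finite mean, we prove that the mass distribution converges to one universal self-similar profile, and we derive closed equations for this profile. The linear growth of the mean mass and the Strahler index 2, previously known from simulations, follow with a common universal amplitude. The profile differs from the proposed form $y^3e^{-y^2}$ at both ends. It drops discontinuously to zero at mass $2t$, and at small masses it vanishes faster than exponentially, at a rate which we determine.

&nbsp;

Hierarchical clustering is usually described by a mass function which keeps its shape while its scale grows [1]. Such behaviour has been derived for Smoluchowski's equation with special kernels [2] and for ballistic aggregation [3], and exact results exist for sticky gravitating sheets [4]. Much less is known when each aggregate chooses its motion by comparing the distances to its neighbours, because this correlates successive gaps.

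Mohayaee and Pietronero [5] introduced a model of this kind, motivated by the dominance of the nearest neighbour in the gravitational force of a Poisson distribution [6]. Their simulations gave a mean mass proportional to time, a law $P(\eta)\sim\eta^{-2}$ for the masses of newly formed aggregates, and the approximate fit $n(m,t)\sim m_*^{-2}(m/m_*)^3e^{-(m/m_*)^2}$ with $m_*\propto t$. A density decaying as $1/t$ was later seen in simulations of walkers biased towards their nearest neighbours [7]. We know of no proof of these laws.

For related coarsening equations of backward-diffusion type, there are upper bounds on the growth rate [8,9] and specially constructed solutions which attain it [10], while self-similarity from random data is a numerical observation [9]. Convergence has been proved for models in which the intervals stay independent [11]. An example is the "paste-all" model [12], where the shortest interval joins a randomly chosen neighbour. Here we obtain convergence and the limiting profile for the correlated, deterministic nearest-neighbour dynamics.

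We place unit masses at points $x_i$, $i\in\mathbb Z$, with $x_0=0$. The initial gaps $g_i=x_{i+1}-x_i>0$ are independent, with a common distribution which has mean one and no atoms. Exponential gaps give the Poisson distribution of [5]. An aggregate whose neighbours are at distances $d_{\rm left}$ and $d_{\rm right}$ moves according to

$$\dot x={\rm sgn}(d_{\rm left}-d_{\rm right}),\tag{1}$$

and masses add on contact. This is the rule of [5] with a vanishing time step. We discuss the finite step at the end.

Let $n(m,t)$ be the mean number of aggregates of mass $m$ per unit length. Let $P_{>\eta}$ be the fraction of all mergers which create a mass larger than $\eta$. It is convenient to measure time by $\tau=2t$. We shall prove the following.

*There is a function $\Phi$, the same for all gap distributions, with $A=\int_0^\infty\Phi(y)\,dy\in(1,\infty)$, such that*

$$\lim_{\eta\to\infty}\eta\,P_{>\eta}=A,\tag{2}$$

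$$\lim_{t\to\infty}\int_0^\infty y^k\,\big|\tau^2n(\lceil y\tau\rceil,t)-\Phi(y)\big|\,dy=0\qquad\text{for every }k\ge0.\tag{3}$$

*The function $\Phi$ is determined by Eqs. (12)–(17) below. It is positive and continuous on $(0,1]$, and*

$$\Phi(1)=A,\qquad \Phi(y)=0\quad\text{for }y>1,\tag{4}$$

$$\ln\Phi(y)=-\frac1y\Big[2\ln\frac1y+\ln\ln\frac1y+O(1)\Big]\qquad\text{as }y\to0.\tag{5}$$

Equation (2) is the cumulative form of the Strahler law with index 2. By (3), the density is asymptotic to $A/2t$ and the mean mass to $2t/A$, and all rescaled moments converge.

The proof has four steps. We express the merger tree exactly in terms of the gaps, solve a scale-invariant elimination process, show that the first converges to the second, and estimate the small-mass tail.

&nbsp;

We begin with the merger tree of a finite system, whose two outer gaps are infinite. Each aggregate separates two gaps and moves into the smaller one. The larger of the two then cannot shrink and the smaller cannot grow. Hence velocities change only at collisions, and adjacent gaps never vanish together. The extreme aggregates always move inwards, so every finite gap eventually vanishes.

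When two gaps become adjacent, either initially or through a merger, we say that they hold a *contest*, which the currently larger one wins. Each side of a gap moves outwards until the gap loses on that side, and inwards from then on. Therefore, if gaps $i<j$ hold a contest, their facing sides have always moved outwards, and the contest occurs at

$$\tau=d(i,j)=d(j,i)=\sum_{i<k<j}g_k .$$

Let $\theta_i$ be the time of the first defeat of gap $i$. Its size is $g_i+\min(\tau,\theta_i)$ until its second defeat, after which it shrinks to zero. Its peak size is thus $G_i=g_i+\theta_i$. In a contest, each size is a sum of initial gaps which contains its own gap and not the opponent's, so ties have probability zero.

The loser of a contest is at its peak size, so the winner has the larger $G$. Gap $i$ vanishes between the two gaps $i^-<i<i^+$ which defeated it. By induction on the mergers, all gaps which have vanished between two adjacent gaps have smaller $G$ than both. Consequently *$i^-$ and $i^+$ are the nearest gaps on each side of $i$ with a larger $G$.* In other words, the merger tree is the Cartesian tree [13] of the sequence $G_i$. The closing of gap $i$ joins the masses $i-i^-$ and $i^+-i$ at a time $\sigma_i$, and

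$$\theta_i=\min\{d(i^-,i),\,d(i,i^+)\},\qquad \sigma_i=d(i^-,i^+).\tag{6}$$

The defeat times can be computed from the largest initial gap downwards:

$$\theta_i=\min\{\,d(i,j):\ g_j>g_i,\ \ \theta_j+g_j-g_i>d(i,j)\,\}.\tag{7}$$

To prove this, call $j$ admissible if it satisfies both conditions. The first gap $j$ to defeat $i$ is admissible. Indeed, its size at that moment exceeds $g_i+d(i,j)$ and is at most $g_j+\min\{d(i,j),\theta_j\}$.

Conversely, let $j$ be a nearest admissible gap, say $j>i$, and suppose that $d(i,j)<\theta_i$. Then $G_j<G_i$ by (6), so $k=j^-$ satisfies $i\le k<j$. Since $k$ defeated $j$,

$$g_k+d(k,j)>G_j>g_i+d(i,j).$$

This gives $g_k>g_i$, and in particular $k\neq i$. Also $G_k>G_j>g_i+d(i,k)$. So $k$ is a nearer admissible gap, a contradiction.

Two consequences will be used repeatedly.

(i) *The initial midpoints of gaps with $G>s$ are more than $s/2$ apart.* Indeed, $s<G_i\le G_j$ implies $s<g_i+d(i,j)$ by (6).

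(ii) Call a block of $3\lceil2s\rceil$ consecutive gaps *good* if its largest gap is in the middle third and each outer third has length greater than $s$. By (7), *a good block contains a gap with $\theta>s$, whatever lies outside the block.* By the law of large numbers, there is $s_0\ge1$ such that a block is good with probability at least $1/4$ whenever $s\ge s_0$.

The gaps in (ii) cut the line into finite pieces which do not interact up to time $s$. The dynamics of large finite systems therefore stabilises locally, and this defines the infinite system. By (i), ${\rm Prob}(G_0>s)\le2/s$, so every $G_i$ is finite. By (ii), the sequence $G_i$ is unbounded in both directions. Thus $i^\pm$ exist, and (6) and (7) hold on the infinite line.

We next show that gaps defeated early contribute negligibly to late mergers. Give gap $k$ the weight $1+g_k$, and let

$$Z_i=(i^+-i^--1)+\sigma_i$$

be the total weight strictly between $i^-$ and $i^+$. Below, $C$ and $\gamma$ denote positive constants which depend only on the gap distribution.

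For $s\ge s_0$, divide the gaps $k\ge1$ into blocks as in (ii), each with at most $9s$ gaps. Let $D_s$ be the sum of $1+\min(g_k,s)$ up to the end of the first good block. Since $e^u\le1+2u$ on $[0,1]$, the mean of $\exp\{[1+\min(g_k,s)]/2s\}$ is at most $e^{2/s}$. Taking $j=\lfloor x/72s\rfloor$ gives

$${\rm Prob}(D_s>x)\le(3/4)^j+e^{18j-x/2s}\le Ce^{-\gamma x/s}.\tag{8}$$

Now let $s_0\le s\le\tau/8$. Call a maximal run of gaps with $G\le s$ *heavy* if its weight $Z$ exceeds $\tau/2$. Every gap with $G_i\le s$ and $Z_i>\tau/2$ lies in a heavy run. If gap 0 lies in one, then $D_s$ or its mirror image exceeds $\tau/8$, and this last event is independent of $g_0$.

By (i), a heavy run contains at most $1+4Z/s\le5Z/s$ gaps with $G>s/2$. Averaging along the line therefore gives

$${\rm Prob}\big(\tfrac s2<G_0\le s,\ Z_0>\tfrac\tau2\big)\le\frac5s\,\big\langle(1+g_0)\,\mathbf 1_{\{0\text{ lies in a heavy run}\}}\big\rangle\le\frac Cs\,e^{-\gamma\tau/s}.$$

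We sum this over $s=\epsilon\tau,\epsilon\tau/2,\dots$ down to $s_0$, and treat $G_0\le s_0$ directly by (8). For $\epsilon\le1/8$ and $\epsilon\tau\ge s_0$ the result is

$$\tau\,{\rm Prob}(G_0\le\epsilon\tau,\ Z_0>\tau/2)\le Ce^{-\gamma/\epsilon}.\tag{9}$$

&nbsp;

We now define the process which will replace (7) at large scales, where only the ranks of the initial gaps matter. Let $\Pi$ be a Poisson process of unit intensity of points $p=(x_p,a_p)$ in $\mathbb R\times(0,\infty)$. We call $a_p$ the mark, and a point with a smaller mark *stronger*. When $\tau$ equals the distance between two points which are both still present, the weaker is eliminated. The elimination times satisfy

$$\vartheta_p=\min\{\,|x_p-x_q|:\ a_q<a_p,\ \ \vartheta_q>|x_p-x_q|\,\}.\tag{10}$$

For finite sets, this rule is known in computational geometry as that of growing prioritized disks [14]. It is also a paste-all process [12] in which the marks decide the direction of pasting.

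Weaker points never affect stronger ones. The points with marks below $S$ are separated into finite groups by spacings longer than any given $\tau$. The process is therefore well defined. Almost surely all distances between points are distinct, and so are all finite elimination times. The law is invariant under $(x,a,\tau)\to(\lambda x,a/\lambda,\lambda\tau)$.

Points present at time $\tau$ are more than $\tau$ apart. Hence a point, while present, *screens* its left side from its right side: no elimination takes place across it. A similar factorisation underlies the solution of ballistic annihilation [15]. We combine it with Mecke's formula [16],

$$\Big\langle\sum_{p\in\Pi}F(p,\Pi)\Big\rangle=\int dp\,\langle F(p,\Pi\cup\{p\})\rangle ,$$

and with its version for several points.

Let $\psi(a\tau)$ be the probability that a point of mark $a$ survives to time $\tau$ against one half-line alone. The function $\psi$ is decreasing, and $\psi(a)\ge e^{-a}$. By screening, the density of points present at time $\tau$ is $B/\tau$, where $B=\int_0^\infty\psi^2$. Their separation gives $B\le1$, and the bound on $\psi$ gives $B\ge1/2$. In particular all $\vartheta_p$ are finite.

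To solve the process, place end points $(0,a)$ and $(L,c)$ with $a<c$, and keep only the points of $\Pi$ between them with marks below $c$. For $\tau\le L$, let $Q_\tau(a,c,L)$ be the probability that just before time $\tau$ exactly the two ends remain.

If both ends are present at time $L/2$, all inner points are gone. Thus $K(a,c,L)=Q_L(a,c,L)$ is the probability that one end eliminates the other, and it is unchanged if weaker inner points are added.

On the event defining $Q_\tau$, either there is no inner point, or the last one to go, $(s,b)$, is eliminated by the left end at a time $s<L-s$. Screening at that point gives

$$Q_\tau(a,c,L)=e^{-cL}+\int_0^{\min(\tau,L/2)}\!ds\int_a^c\!db\;K(a,b,s)\,Q_s(b,c,L-s).\tag{11}$$

The same event excludes inner marks below $a$, because the strongest point is never eliminated. Conditioning on the number of inner points therefore gives the everywhere convergent series

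$$Q_\tau(a,c,L)=e^{-cL}\sum_{N\ge0}f_N(\tau/L)\,\frac{[(c-a)L]^N}{N!},\qquad 0\le f_N\le1.\tag{12}$$

We insert this in (11) with $L=1$, expand the factor $e^{(c-b)s}$, and integrate over $b$. This gives $f_0=1$ and

$$f_{N+1}(v)=\sum_{i+j+k=N}\binom{j+k}{j}f_i(1)\int_0^{\min(v,1/2)}s^{i+j}(1-s)^k\,f_k\!\Big(\frac s{1-s}\Big)\,ds.\tag{13}$$

For example, $f_1(1)=1/2$ and $f_2(1)=7/24$.

Against one half-line, a point of mark $c$ is eliminated at time $s$ by a stronger point at distance $s$ which has survived on its own far side. Hence $-\partial_s\psi(cs)=\int_0^cK(a,c,s)\psi(as)\,da$, or

$$-c\,\psi'(c)=\int_0^cK(a,c,1)\,\psi(a)\,da,\qquad\psi(0)=1.\tag{14}$$

Since $0\le K\le1$, this linear Volterra equation is solved uniquely by iteration. The solution begins $\psi=1-c+\frac58c^2-\cdots$.

Next take end points with marks $b$ and $c$ at a distance $r>1$, with inner points of all marks. Let $w(b,c,r)$ be the probability that exactly the two ends remain at time 1. It is symmetric in $b$ and $c$. For $b<c$, the event defining $Q_1(b,c,r)$ allows either no inner survivor or a strongest one, whose mark $u$ exceeds $c$. Screening at that survivor gives

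$$w(b,c,r)=Q_1(b,c,r)-\int_c^\infty\!du\int_{1<x<r-1}\!dx\;Q_1(b,u,x)\,Q_1(c,u,r-x).\tag{15}$$

When a point $p$ is eliminated, its neighbours are the nearest points on each side with a larger $\vartheta$. One lies at the distance $l=\vartheta_p$ and the other at a distance $L>l$. By screening, (14) and scale invariance, the number of such eliminations per unit length is

$$\nu(dl\,dL)=l^{-3}\,h(L/l)\,dl\,dL,\qquad h(r)=-2\int_0^\infty\!\!\int_0^\infty c\,\psi'(c)\,w(b,c,r)\,\psi(b)\,db\,dc.\tag{16}$$

The factor 2 counts the two orientations. Write $H(r)=\int_r^\infty h$, so that $H(1)=B$. We shall show that for $0<y\le1$ the profile is

$$\Phi(y)=\frac1{y^2}\times\begin{cases}H(1/y-1),&y\le1/2,\\[4pt] B+\displaystyle\int_1^{y/(1-y)}r\,h(r)\,dr,&y>1/2.\end{cases}\tag{17}$$

&nbsp;

To prove convergence, we must rule out that the very numerous weak gaps stay undefeated for long. This follows from a covering property. *Almost surely, for every $\epsilon>0$, the open intervals with centres $x_q$ and radii $\min(\vartheta_q,\epsilon)$ cover the line.*

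By scaling we may take $\epsilon=1$. Keep only the marks below $S$, and consider two consecutive points. Their spacing $\xi$ is exponential with rate $S$. Evolve the two half-lines on either side of this spacing separately, and let $\omega$ and $\omega'$ be the distances by which their intervals protrude beyond their extreme points. The variables $\xi,\omega,\omega'$ are independent.

Up to a null event, a test point of mark $S$ survives to time 1 against a half-line exactly when that half-line does not cover it. Hence $\langle e^{-S\omega}\rangle=\psi(S)$.

Suppose that the spacing contains a location which is uncovered in the full system. No elimination can occur across it by time 1, since the participants would cover it. The two halves then evolve separately, and so $\xi\ge\omega+\omega'$. The density of such spacings is at most

$$S\,\langle e^{-S(\omega+\omega')}\rangle=S\,\psi(S)^2.$$

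This tends to zero as $S\to\infty$, because $\psi^2$ is decreasing and integrable. The covering property follows.

Now assign to gap $i$ the position $i/\tau$ and the mark $\tau\bar F(g_i)$, where $\bar F(x)={\rm Prob}(g_0>x)$. These marks are independent and uniform on $(0,\tau)$, and larger gaps are stronger. As $\tau\to\infty$ the marked points converge in law to $\Pi$, whatever the gap distribution. This is the origin of the universality.

By the law of large numbers, $(x_i-i)/\tau\to0$ uniformly in any window $|i|\le R\tau$. In such a window we have, uniformly, $g_i=o(\tau)$ and $d(i,j)=|i-j|+o(\tau)$. Along any sequence of times, Skorokhod's representation lets us take these convergences to be almost sure.

For marks below $S$ and bounded rescaled times, the recursion (7) involves only the finite group containing the given point. The conditions in (10) are almost surely never equalities. Induction from the strongest point downwards then gives $\theta_i/\tau\to\vartheta_p$ and $G_i/\tau\to\vartheta_p$, where $i$ is the gap corresponding to $p$.

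By compactness, finitely many intervals of radii $\min(\vartheta_q,\epsilon/2)$ cover $[-R,R]$ with a positive margin. Choose $S$ above all their marks. For large $\tau$, every gap in the window with mark above $S$ has an admissible gap within distance $\epsilon\tau/2$. By (7) it has $G_i<\epsilon\tau$.

Thus, in every window, the gaps with $G_i>\epsilon\tau$ eventually correspond one to one to the points with $\vartheta_p>\epsilon$. By the tree rule preceding (6), the two masses joined at such a gap, divided by $\tau$, converge to $l$ and $L$. So do their birth times $d(i^-,i)$ and $d(i,i^+)$, divided by $\tau$, and $\sigma_i/\tau\to l+L$.

By (i), the number of these gaps with $0\le i<\tau$ is at most $1+2x_{\lceil\tau\rceil}/(\epsilon\tau)$. This is uniformly integrable, so mean counts converge as well. For mergers with time or mass exceeding $\tau$, the bound (9) allows $\epsilon\to0$ and shows that the limit is finite. Therefore $\tau P_{>\tau}$ and $\tau\,{\rm Prob}(\sigma_0>\tau)$ both converge to

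$$A=\nu(l+L>1)=\int_1^\infty(1+r)\,h(r)\,dr>2B\ge1.$$

This proves (2). Surviving gaps alternate with aggregates, so we also have $\tau\sum_mn(m,t)\to A$.

Each aggregate present at time $\tau$ was born by then, and is a partner in exactly one later merger. For bounded continuous $\varphi$, the same argument gives

$$\tau\sum_mn(m,t)\,\varphi(m/\tau)\to\int_{l+L>1}\big[\varphi(l)\mathbf 1_{l\le1}+\varphi(L)\mathbf 1_{L\le1}\big]\,\nu(dl\,dL).$$

Substituting (16), the right side becomes $\int_0^1\varphi\,\Phi$ with $\Phi$ given by (17). Taking $\varphi=1$ gives $\int\Phi=A$. Setting $y=1$ in (17) gives $\Phi(1)=A$, which proves (4).

To obtain the stronger statement (3), note that $n(m,t)$ is the probability that gaps 0 and $m$ are adjacent at time $t$. Conditioning on their marks,

$$\tau^2n(\lceil y\tau\rceil,t)=\int_0^\tau\!\!\int_0^\tau{\rm Prob}(\text{gaps }0\text{ and }\lceil y\tau\rceil\text{ are adjacent}\mid a,b)\,da\,db.$$

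The two conditioned gaps are $o(\tau)$ because the mean gap is finite. By Mecke's formula, the almost sure properties used above also hold for $\Pi\cup\{(0,a),(y,b)\}$, for almost all $(a,b,y)$. The integrand therefore converges to the probability that these two points bound an aggregate of the limiting tree at time 1. By Mecke's formula again, the integral of that probability over $a$ and $b$ is $\Phi(y)$.

Fatou's lemma now gives $\liminf\tau^2n(\lceil y\tau\rceil,t)\ge\Phi(y)$ for almost all $y$. Since the integrals over $y$ converge to $\int\Phi$, we obtain (3) for $k=0$.

For $k>0$ we use the fact that the extreme particles of an aggregate were initially at most $2t$ apart:

$$n(m,t)\le{\rm Prob}(g_1+\dots+g_{m-1}\le2t).\tag{18}$$

The right side is at most $e^{\tau}\langle e^{-g_0}\rangle^{m-1}$. The range of $y$ beyond a large constant thus contributes exponentially little, which completes the proof of (3).

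&nbsp;

It remains to treat small masses. By (17), a light aggregate survives only if it is due to join a much heavier one, and (5) is equivalent to

$$\ln H(r)=-2r\ln r-r\ln\ln r+O(r).\tag{19}$$

The dominant configurations are chains in which both the marks and the spacings are ordered. Each ordering costs a factorial, which accounts for the coefficient 2.

For the lower bound, take $r$ large, $\epsilon=1/\ln r\le1/4$ and $N=\lceil r/(1-\epsilon)\rceil$. Let both ends in (15) have marks below 1. Require exactly $N$ inner points with marks below 2, arranged as follows. Starting from the left end, their marks increase within $(1,2)$ and their spacings decrease within $(1-\epsilon,1)$. The final spacing, to the right end, lies in $(1,3/2)$.

Each of these $N$ points is eliminated by its left neighbour between times $1-\epsilon$ and 1. All weaker points are gone by time $3/4$. Both ends survive, and their distance exceeds $r$. Integrating (16) over these configurations gives

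$$H(r)\ge{\rm const}\times e^{-2N}\,\epsilon^N/(N!)^2,$$

which is the lower bound in (19).

For the upper bound, let $V(r)$ be the probability that $(0,r)$ contains no point present at time 1. For $r>2$, eliminations with $1-1/r<l<1$ and $L>rl$ have density $H(r)/(r-1)$. At most one of them occurs in $[0,1/2]$, and it leaves either $(1/2,r-1)$ or $(3/2-r,0)$ empty. Hence

$$H(r)\le4r\,V(r-3/2).\tag{20}$$

Consider an interval between consecutive points present at time 1. Its last elimination splits it into an end piece, whose length equals the elimination time, and a remainder. Repeat this with the remainder as long as the elimination time exceeds $1/4$. The interval is then divided into a left chain of pieces, a core with no inner point present at time $1/4$, and a right chain.

Going inwards along either chain, the marks increase and the spacings decrease within $(1/4,1]$. No piece contains a point stronger than its outer end, because by screening the strongest such point could not have been eliminated.

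If $(0,r)$ is empty at time 1, it therefore contains three non-overlapping intervals with integer ends, possibly empty, which lie in these three zones. Their total length is at least $r-3$, and there are $O(r^2)$ choices for them. For each interval we bound the probability of a necessary event which depends only on the points inside it, so that the three bounds multiply. Let $\lambda>0$.

An interval of length $J\ge4$ in a chain zone contains, outside its innermost unit, a chain of $M+1$ points for some $M$. This chain starts within distance 1 of the outer end and spans at least $J-3$. A chain point of mark $a$ has no stronger point within $1/4$ on its inner side. These are conditions on disjoint regions, each of probability $e^{-a/4}$. Integrating over the ordered spacings and the ordered marks bounds the expected number of such chains by

$$e^{-\lambda(J-3)}\sum_{M\ge0}\frac{(e^\lambda/\lambda)^M}{M!}\,\frac{4^{M+1}}{(M+1)!}\le4\exp\Big[-\lambda(J-3)+4\sqrt{e^\lambda/\lambda}\,\Big].$$

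For $J\le3$ the last expression exceeds one, so it bounds the probability in every case.

An interval of length $J$ in the core consists of $4J$ cells of length $1/4$. Compare the strongest points of these cells. None can be stronger than both its neighbours, since it would then be present at time $1/4$. Exactly $2^{N-1}$ orderings of $N\ge1$ objects have no interior peak. The probability is therefore at most

$$2^{4J}/(4J)!\le\exp\big[-\lambda J+2e^{\lambda/4}\big].$$

Choose $e^\lambda=r^2\ln r$. Then $\sqrt{e^\lambda/\lambda}$ and $e^{\lambda/4}$ are both at most $r$ for large $r$, and multiplying the three bounds gives $\ln V(r)\le-\lambda r+O(r)$. With (20), this proves (19) and hence (5).

&nbsp;

Finally we compare with the automaton of [5] for Poisson initial data. In a step of duration $\delta$, a particle moves towards its nearest neighbour by the smaller of $\delta$ and half their separation. The simulations of [5] used $\delta=1$.

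At fixed $t$, the mass distribution of the automaton converges to $n(m,t)$ as $\delta\to0$. To see this, take a gap whose two neighbours exceed $4t$ and which exceeds both by more than $4t$. It expands at full speed up to time $t$ for every $\delta\le t$, so such gaps cut the line into finite pieces. In each piece the collision times of (1) are almost surely distinct, and the contests are decided by strict inequalities. By induction on the collisions, the two dynamics then have the same mergers for small $\delta$, with positions differing by $O(\delta)$.

The bound (18) uses only the speed limit, so it holds for every $\delta$. For Poisson data it makes $n(m,t)$ exponentially small in $t$ whenever $m\ge(2+\epsilon)t$. A Gaussian tail on a scale $m_*\propto t$ therefore cannot be the limiting form even for $\delta=1$. We have not proved (2)–(5) at fixed $\delta$. The shortened steps perturb the contests between undefeated gaps, which are decided by differences of order one, and so they may change $A$ and $\Phi$.

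In conclusion, nearest-neighbour clustering is a tournament in which every gap is removed after two defeats, and its late stages depend only on the ranks and positions of the largest initial gaps. This structure proves the topological and dynamical scaling reported in [5] for the continuous-time dynamics, and extends both to every continuous gap distribution with a finite mean. It also replaces the fitted mass function by an exact one. The amplitude of the Strahler law, the amplitude of the density and the height of the jump at $m=2t$ are all the same universal number.

&nbsp;

[1] W. H. Press and P. Schechter, Astrophys. J. **187**, 425 (1974).

[2] D. J. Aldous, Bernoulli **5**, 3 (1999).

[3] L. Frachebourg, Ph. A. Martin and J. Piasecki, arXiv:cond-mat/9911346.

[4] C. Giraud, Stochastic Process. Appl. **115**, 1302 (2005); V. V. Vysotsky, Ann. Appl. Probab. **18**, 1026 (2008).

[5] R. Mohayaee and L. Pietronero, *A cellular automaton model of gravitational clustering*, arXiv:cond-mat/0212264.

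[6] S. Chandrasekhar, Rev. Mod. Phys. **15**, 1 (1943).

[7] P. Sen and P. Ray, arXiv:1409.7541; R. Roy, P. Ray and P. Sen, arXiv:1904.13186.

[8] S. Esedoḡlu and J. B. Greer, Comm. Pure Appl. Math. **62**, 57 (2009).

[9] M. Helmers, B. Niethammer and J. J. L. Velázquez, arXiv:1509.04917.

[10] C. Eichenberg, arXiv:1803.02210.

[11] A. Faggionato, F. Martinelli, C. Roberto and C. Toninelli, arXiv:1007.0109.

[12] B. Derrida, C. Godrèche and I. Yekutieli, Phys. Rev. A **44**, 6241 (1991).

[13] J. Vuillemin, Commun. ACM **23**, 229 (1980).

[14] H.-K. Ahn *et al.*, arXiv:1704.07580.

[15] J. Piasecki, Phys. Rev. E **51**, 5535 (1995).

[16] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chap. 4.
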